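\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sig}{\mathop{\rm sig}}
\begin{document}

\begin{center}
{\large\bf A GHOST-FREE ACTION FOR ANYONS:}\\[0.3cm]
{\large\bf MINIMAL FIELD CONTENT AND SPIN-STATISTICS RELATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip1cm
\begin{center}
{\bf Abstract}
\end{center}
A local first order action with one auxiliary field is constructed for the minimal spinor set of equations for (2+1)-dimensional fractional spin particles. Its solutions of bounded norm are exactly the states of one anyon, with positive norm and energy. The field content is shown to be minimal. No local ghost-free action with finitely many half-bounded fields, of any order and with any gauge symmetry, reproduces the spinor set without a restriction on the solutions. The two-point function of the quantized field is found in closed form and has the exchange phase $e^{2\pi is}$.

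\section{Introduction}

A massive particle moving in the plane can have any real spin $s$ \cite{bin}, and identical particles can acquire any phase under exchange \cite{lei}. Such particles, anyons, are usually obtained by coupling ordinary matter to a Chern-Simons field. The group-theoretical approach describes them directly, by fields carrying infinite-dimensional representations of the universal cover of the Lorentz group.

The simplest equation of this kind is the planar Majorana equation \cite{maj}. It follows from an action, but it describes an infinite tower of massive states together with massless and tachyonic ones. A single particle is selected by overdetermined sets of linear differential equations \cite{jn,sv,cp}, of which the minimal one is Plyushchay's spinor set of two equations \cite{pl94,pl95}. Ref.~\cite{pl95} ends with an open problem: to derive this set from an action with a minimal number of auxiliary fields, and then to quantize the theory and find its spin-statistics relation. It also suggests that the field secretly lives on a half-infinite string.

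The equations have since been generalized in several directions \cite{pl97,hpv,val}, and various actions have been proposed \cite{jn,cp,pl97,pl92}. The closest to ours are those of Cort\'es and Plyushchay \cite{cp} and of Plyushchay \cite{pl97}, which impose the whole set of equations by Lagrange multipliers. As we shall see, their conserved norm cannot be positive. For integer and half-integer spin, local actions with auxiliary fields and one physical state are known \cite{tv}. To our knowledge, none has been given for fractional spin.

The purpose of this paper is to construct such an action for every $s\neq0$ and to determine how far it can be improved. The action reproduces the spinor set on solutions whose norm is bounded in time. We prove that some restriction of this kind is unavoidable for any finite number of fields. This negative result is related in spirit to the (3+1)-dimensional no-go theorems for infinite-component fields \cite{agn}, but it assumes neither local commutativity nor the absence of gauge symmetry.

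We then find the spin-statistics relation at the level of the two-point function. The value of the phase is the one expected from algebraic quantum field theory \cite{fm} and from the one-particle constructions of Schroer \cite{sch} and Mund \cite{mund03}. Here it is obtained for the field which enters the action, together with an explicit formula for the string.

The paper is organized as follows. In section 2 we construct the action and find all its bounded solutions. Section 3 deals with arbitrary local actions and contains the no-go result and the proof of minimality. In section 4 we compute the two-point function. Section 5 is devoted to concluding remarks.

\section{Field action for fractional spin particles}

We use the signature $(-,+,+)$ and put $P_\mu=-i\partial_\mu$, $P_\pm=P_1\pm iP_2$. The Lorentz generators satisfy $[J_0,J_\pm]=\pm J_\pm$, $[J_-,J_+]=2J_0$, and
\[
PJ=P^0J_0+\tfrac12(P_-J_++P_+J_-).
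\]
It is enough to consider $s=\alpha>0$, since a spatial reflection reverses the spin. The basic field $\Psi$ carries the unitary representation $D^+_\alpha$ of the discrete series. We write its components in the orthonormal basis as $\sqrt{c_n}\,\psi_n$, $n=0,1,\ldots$, where
\[
c_n=c_n(\alpha)=\frac{\Gamma(2\alpha+n)}{\Gamma(2\alpha)\,n!}.
\]
Then $(\Psi,\Psi')=\sum_nc_n\bar\psi_n\psi'_n$, and
\begin{equation}
(J_0\psi)_n=(\alpha+n)\psi_n,\quad (J_+\psi)_n=n\psi_{n-1},\quad
(J_-\psi)_n=(2\alpha+n)\psi_{n+1}.
\label{J}
\end{equation}

In terms of the deformed oscillator of ref.~\cite{pl95}, the spinor set consists of the equations $[(P^0-m)a^++P_+a^-]\Psi=0$ and $[(P^0+m)a^-+P_-a^+]\Psi=0$ on the even subspace. Its component form is (cf.~\cite{hpv,val})
\begin{equation}
S^+_n\equiv(P^0-m)\psi_n+P_+\psi_{n+1}=0,\qquad
S^-_n\equiv(P^0+m)\psi_{n+1}+P_-\psi_n=0.
\label{spinor}
\end{equation}

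Let us split this set into two covariant parts. Define the operators $T_\mu$ from $D^+_\alpha$ to $D^+_{\alpha+1}$ by
\[
(T_+\psi)_n=2\psi_n,\qquad (T_0\psi)_n=2\psi_{n+1},\qquad (T_-\psi)_n=2\psi_{n+2}.
\]
Let $J'_\mu$ be given by (\ref{J}) with $\alpha\to\alpha+1$. Substitution shows that $J'_\mu T_\nu-T_\nu J_\mu$ is expressed through $T_\lambda$ exactly as $[J_\mu,J_\nu]$ is expressed through $J_\lambda$. So $T_\mu$ is a vector and $PT$ is a scalar. We have
\begin{align}
((PJ-\alpha m)\psi)_n&=\Big(\alpha+\frac n2\Big)S^+_n+\frac n2S^-_{n-1},\label{split1}\\
(PT\psi)_n&=P_-\psi_n+2P^0\psi_{n+1}+P_+\psi_{n+2}=S^-_n+S^+_{n+1}.\label{split2}
\end{align}
Since $\alpha\neq0$, these relations can be solved for $S^\pm_n$. The spinor set is therefore equivalent to the Majorana equation together with the condition $PT\,\Psi=0$, which does not contain the mass.

We impose only the latter condition by a multiplier. Let $\chi$ be a field in $D^+_{\alpha+1}$, and take the action $\int L\,d^3x$ with
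\begin{equation}
L=(\Psi,(PJ-\alpha m)\Psi)+(\chi,PT\,\Psi)+(PT\,\Psi,\chi).
\label{L}
\end{equation}
Put $\lambda_n=c_n(\alpha+1)\chi_n$ and $\lambda_{-1}=\lambda_{-2}=0$. The field equations are
\begin{align}
P_-\psi_n+2P^0\psi_{n+1}+P_+\psi_{n+2}&=0,\label{e1}\\
c_n((PJ-\alpha m)\psi)_n+P_+\lambda_n+2P^0\lambda_{n-1}+P_-\lambda_{n-2}&=0.\label{e2}
\end{align}
They are understood componentwise, in the sense of distributions. We call a solution bounded if
\begin{equation}
\sup_t\int d^2x\,\big[(\Psi,J_0\Psi)+(\chi,\chi)\big]<\infty .
\label{bound}
\end{equation}
The first term here is the usual norm of the Majorana theory.

Our first result is the following. {\it The bounded solutions of eqs.~(\ref{e1}), (\ref{e2}) are exactly the pairs in which $\chi=0$ and $\Psi$ is a finite-norm solution of the spinor set (\ref{spinor}).}

To prove this, we pass to the space-time Fourier transforms $\hat\psi_n$, $\hat\lambda_n$, which exist as tempered distributions. For $p^2\neq0$ let $M$ be a square root of $-p^2$, and put
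\begin{equation}
\zeta=-\frac{p_-}{p^0+M},\qquad \eta=-\frac{p_+}{p^0+M},\qquad
\zeta\eta=\frac{p^0-M}{p^0+M}.
\label{zeta}
\end{equation}
For timelike $p$ we choose $M$ of the same sign as $p^0$, so that $|\zeta|=|\eta|<1$. For spacelike $p$ we allow both choices $M=\pm i\sqrt{p^2}$, and then $|\zeta|=|\eta|=1$. In either region eq.~(\ref{e1}) factorizes:
\begin{equation}
F_n=\eta F_{n+1},\qquad F_n\equiv\hat\psi_{n+1}-\zeta\hat\psi_n .
\label{F}
\end{equation}

Let us show first that all $F_n$ vanish. For a positive integer $N$ put
\[
\varepsilon_n^2=\int\frac{|\psi_n|^2\,d^3x}{1+t^2/N^2}.
\]
The Cauchy-Schwarz inequality and the Plancherel formula give, for any test function $f(p)$,
\begin{equation}
|\langle\hat\psi_n,f\rangle|\leq{\rm const}\cdot\varepsilon_n
\Big(\|f\|_{L^2}+N^{-1}\|\partial f/\partial p^0\|_{L^2}\Big).
\label{est}
\end{equation}
Since $(\alpha+n)c_n\geq{\rm const}\cdot(n+1)^{2\alpha}$, condition (\ref{bound}) implies $\sum_{n\geq N}\varepsilon_n^2=O(N^{1-2\alpha})$. Hence there is an $n$ between $N$ and $2N$ for which both $\varepsilon_n$ and $\varepsilon_{n+1}$ are $O(N^{-\alpha})$.

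Now let $f$ have compact support in one of the two regions. For fixed $j$ and large $N$, eq.~(\ref{F}) gives
\[
\langle F_j,f\rangle=\langle\hat\psi_{n+1},\eta^{n-j}f\rangle-\langle\hat\psi_n,\zeta\eta^{n-j}f\rangle .
\]
Because $|\eta|\leq1$, the test functions on the right have bounded $L^2$ norms, and their derivatives have norms $O(N)$. By (\ref{est}) the right hand side is $O(N^{-\alpha})$. Letting $N\to\infty$, we get $F_j=0$.

In the spacelike region we thus have $\hat\psi_{n+1}=\zeta\hat\psi_n$ for two different values of $\zeta$, so $\hat\psi_n=0$ there. In the timelike region $\hat\psi_n=\zeta^n\hat\psi_0$, and therefore
\begin{equation}
\hat S^+_n=(M-m)\hat\psi_n,\qquad \hat S^-_n=-(M-m)\hat\psi_{n+1}.
\label{SS}
\end{equation}
By (\ref{split1}), the first term of eq.~(\ref{e2}) becomes $\alpha(M-m)c_n\zeta^n\hat\psi_0$. Multiply this equation by $\eta^n$ and sum over $n$. The sums converge as distributions, since $|\eta|<1$ and the norms of the $\lambda_n$ grow at most as a power of $n$. The multiplier drops out because $p_++2p^0\eta+p_-\eta^2=0$, and we are left with
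\begin{equation}
\alpha(1-\zeta\eta)^{-2\alpha}(M-m)\hat\psi_0=0 .
\label{shell}
\end{equation}
So the $\hat\psi_n$ are supported on the upper mass shell and on the light cone, and eqs.~(\ref{spinor}) hold away from the cone.

It remains to exclude the cone. Let $\rho(p)$ be a test function supported near one of its points $p\neq0$, away from the mass shell and from the axis ${\bf p}=0$. The field $\rho(P)\Psi$ is the convolution of $\Psi$ with an integrable function, so it has bounded norm and satisfies (\ref{e1}). Take its spatial Fourier transform and multiply it by $e^{\pm i|{\bf p}|t}$, the sign being that of $p^0$. The result is a bounded function of $t$ with spectrum at zero frequency only, hence a constant. Its components satisfy the recurrence (\ref{e1}) with $p^0=\pm|{\bf p}|$, which has a double characteristic root of modulus one. They are therefore of the form $(a+bn)(-p_-/p^0)^n$, and the norm is finite only if $a=b=0$. A remaining term supported at $p=0$ would be a polynomial in $x$, and is excluded by square integrability in space.

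Thus $\Psi$ satisfies the spinor set. The first term of eq.~(\ref{e2}) then vanishes, and the equation with $n=0$ reads $P_+\lambda_0=0$. Since $\lambda_0$ is square integrable in space, $\lambda_0=0$, and by induction $\chi=0$.

Conversely, eqs.~(\ref{spinor}) imply the Klein-Gordon equation. Their negative-frequency solutions have $|\psi_{n+1}/\psi_n|>1$ in momentum space and so have infinite norm. The finite-norm solutions are therefore
\begin{equation}
\psi_n(x)=\int d\mu(p)\,e^{ipx}(1-|\zeta|^2)^\alpha\zeta^n\,a(p),\qquad
d\mu=\frac{d^2p}{(2\pi)^2\,2p^0},
\label{sol}
\end{equation}
with $p^0=\sqrt{{\bf p}^2+m^2}$ and $M=m$. With $\chi=0$ they solve eqs.~(\ref{e1}), (\ref{e2}). Using
\[
(1-|\zeta|^2)^{2\alpha}\sum_n(\alpha+n)c_n|\zeta|^{2n}=\alpha\,\frac{1+|\zeta|^2}{1-|\zeta|^2}=\frac{\alpha p^0}{m},
\]
we find that their norm is constant in time. This completes the proof.

On these solutions the Noether charge of the phase symmetry of (\ref{L}) and the energy are
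\begin{equation}
Q=\int d^2x\,(\Psi,J_0\Psi)=\frac{\alpha}{2m}\int d\mu\,|a|^2,\qquad
E=\frac{\alpha}{2m}\int d\mu\,p^0|a|^2 .
\label{Q}
\end{equation}
So {\it the action describes one irreducible representation of mass $m$ and spin $\alpha$, with positive norm and positive energy}.

Condition (\ref{bound}) does not hide any exponentially growing plane wave. Indeed, let ${\bf p}$ be real and $p^0$ non-real. Since $(p^0+M)(p^0-M)={\bf p}^2$, the sign of $M$ can be chosen so that $|\zeta|=|\eta|<1$. If the amplitudes grow at most as a power of $n$, eq.~(\ref{F}) gives $F_n=0$, and eq.~(\ref{shell}) follows as before. As $M=m$ is impossible for such $p$, we get $\Psi=0$, and then $\chi=0$ by recursion.

Let us compare (\ref{L}) with the earlier actions. The linear Lagrangian of ref.~\cite{pl97} is $\bar\chi^a{\cal Q}_a\Psi+{\rm c.c.}$, where ${\cal Q}_a$ is the spinor operator. The quadratic one adopted there reduces to it under $\Psi\to\Psi-\frac12{\cal Q}_a\chi^a$. The Lagrangian of ref.~\cite{cp} for the vector set $V_\mu\Psi=0$ is $\bar\chi^\mu V_\mu\Psi+{\rm c.c.}$ plus a Majorana term. Since $J^\mu V_\mu=(\alpha-1)(PJ-\alpha m)$, for $\alpha\neq1$ this term is removed by shifting $\chi^\mu$ by a multiple of $J^\mu\Psi$.

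In all these cases the substitution $\chi\to-\chi$ then reverses the sign of the Lagrangian. It maps solutions to solutions and reverses the charge, so any state of positive norm is accompanied by a ghost. The Lagrangian (\ref{L}) avoids this because the Majorana equation has no multiplier of its own.

\section{General local actions}

We now ask whether more auxiliary fields, higher derivatives or gauge symmetry can make condition (\ref{bound}) unnecessary. In this section $2\alpha$ is not an integer.

Consider finitely many fields $\Phi^a$ carrying irreducible lowest-weight representations $D^+_{\beta_a}$. Only fields with $\beta_a-\alpha\in{\mathbb Z}$ can mix with the particle, and we keep only these. We allow negative $\beta_a$, for which the invariant scalar product is indefinite. Fields with additional spinor or tensor indices are then included, since they decompose into such representations. Let
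\begin{equation}
L=\sum_{a,b}(\Phi^a,K_{ab}(P)\Phi^b),
\label{gen}
\end{equation}
where $K$ is a Hermitian, Lorentz invariant polynomial in $P_\mu$ of any degree. We allow gauge symmetries $\delta\Phi=R(P)\Lambda$, $KR=0$, with covariant differential operators $R$ and parameters of the same type as the fields.

We say that (\ref{gen}) describes the particle without ghosts if it has solutions at rest with energy $m$ and $J_0=\alpha$ which are not pure gauge, and all of these have positive charge.

Our second result is the following. {\it If an action (\ref{gen}) describes the particle without ghosts, then it has at least one of the following families of solutions which are not pure gauge:

(a) solutions at rest with nonzero, real or complex, frequency and with spin $\alpha+n$, for all sufficiently large $n$;

(b) plane waves with spacelike momentum $p$, for all but finitely many values of $p^2$, whose components grow at most as a power of $n$.}

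The spinor set has neither kind of solution. So no such action is equivalent to it unless the solutions are restricted.

For the proof we realize $D^+_\beta$ on the functions $\Phi(z)=\sum_nc_n(\beta)\phi_nz^n$. Then
\begin{equation}
J_-=\partial_z,\quad J_0=z\partial_z+\beta,\quad J_+=z^2\partial_z+2\beta z,\qquad
(z^n,z^n)=1/c_n(\beta).
\label{hol}
\end{equation}
The coefficients of $K_{ab}(P)$ form finite-dimensional Lorentz multiplets. The lowest member of a multiplet commutes with $\partial_z$ and has definite weight, so it is a multiple of a power of $\partial_z$. The other members are obtained by commuting it with $J_+$. Hence all the coefficients are differential operators in $z$ with polynomial coefficients.

At $p=(M,{\bf 0})$ the operator $K$ commutes with $J_0$, so that
\begin{equation}
K_{ab}(p)\,z^{h-\beta_b}=K_{ab}(M,h)\,z^{h-\beta_a}.
\label{KMh}
\end{equation}
Here $K(M,h)$ is a finite matrix which is polynomial in both variables, and (\ref{KMh}) holds for every complex $h$.

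Let $\beta_0$ be the smallest of the $\beta_a$, and let $g(h)$ be the diagonal matrix with entries
\[
g_a(h)=\frac{c_{h-\beta_a}(\beta_a)}{c_{h-\beta_0}(\beta_0)}
=\frac{\Gamma(2\beta_0)}{\Gamma(2\beta_a)}\prod_{j=0}^{\beta_a-\beta_0-1}\big(h^2-(\beta_0+j)^2\big).
\]
By (\ref{hol}), the matrix $H=Kg$ is Hermitian for real $M$ and all large $h\in\alpha+{\mathbb Z}$. Being polynomial, it is Hermitian for all real $M$ and $h$.

At $h=\alpha$, the entry $g_a$ is nonzero if $\beta_a\leq\alpha$ and has a simple zero if $\beta_a>\alpha$. Dividing the fields into these two groups and putting $\epsilon=h-\alpha$, we get
\begin{equation}
H=\begin{pmatrix}A&\epsilon B\\ \epsilon B^\dagger&\epsilon C\end{pmatrix},\qquad
{\rm rank}\,K(M,\alpha)={\rm rank}\begin{pmatrix}A&B\\0&C\end{pmatrix}\Big|_{\epsilon=0},
\label{block}
\end{equation}
with polynomial blocks. Only the first group of fields has states of weight $\alpha$. Up to a real constant factor, $A(M,\alpha)$ is their kinetic matrix, and the charge of a solution $v$ is $v^\dagger\partial_MA\,v$.

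The signature $\sig A(M,\alpha)$, i.e. the number of positive eigenvalues minus the number of negative ones, must jump at $M=m$. To see this, choose the eigenvalues to be analytic in $M$ \cite{kato}. The slopes of those which vanish at $m$ are the eigenvalues of the charge form on $\ker A(m,\alpha)$. By assumption this form is nonzero and semidefinite, and it vanishes only on gauge modes. The number of independent gauge modes does not exceed the number of eigenvalues which vanish identically. Hence all the other eigenvalues vanishing at $m$ cross zero in the same direction, and there is at least one of them.

Next, let $r$ be the generic rank of $K(M,h)$. If $M$ is real and $K(M,\alpha)$ has rank $r$, then for small $\epsilon$
\begin{equation}
\sig H(M,\alpha+\epsilon)+\sig H(M,\alpha-\epsilon)=2\sig A(M,\alpha).
\label{sig}
\end{equation}
Indeed, choose a basis in which $A(M,\alpha)={\rm diag}(A_1,0)$, with $A_1$ invertible and of size $r_1$. Let $B_0$ consist of the rows of $B$ belonging to the zero block. Taking the Schur complement of the invertible block in $H$, we obtain a Hermitian matrix $\epsilon Z(\epsilon)$, where $Z$ is continuous and
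\[
Z(0)=\begin{pmatrix}*&B_0\\B_0^\dagger&C\end{pmatrix}.
\]
By (\ref{block}), the last block column has rank $r-r_1$. For $\epsilon\neq0$ the rank of $Z$ is at most $r-r_1$. So $Z$ has constant rank, and hence constant signature, near $\epsilon=0$. The contributions of $\epsilon Z$ to the two terms in (\ref{sig}) therefore cancel, which proves that relation.

Now let $w(M,h)$ be the greatest common divisor of the $r\times r$ minors of $K$, and suppose that $w(m,\alpha)\neq0$. Polynomials in two variables without a common factor have finitely many common zeros. So $K$ has rank $r$ in a punctured real disc around $(m,\alpha)$. Then $\sig H$ is constant on each of the half-discs $h>\alpha$ and $h<\alpha$. By (\ref{sig}), $\sig A(M,\alpha)$ is the same on both sides of $M=m$, which is a contradiction.

We conclude that $w(m,\alpha)=0$. In other words, {\it the particle cannot be an isolated point in the mass-spin plane: it lies on an algebraic curve along which the rank of $K$ drops.}

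Points of this curve give solutions which are not pure gauge. Take a line $h={\rm const}$ or $M={\rm const}$ on which the generic rank is $r$; all but finitely many such lines have this property. On it, write $K$ in the Smith normal form
\[
K=X\,{\rm diag}(d_1,\ldots,d_r,0,\ldots,0)\,Y,
\]
where $X$, $Y$ and their inverses are polynomial in the remaining variable. The identity $KR=0$ shows that the first $r$ components of $Y\Phi$ are gauge invariant. Where the line meets the curve, some $d_i$ vanishes, and there is a solution with $(Y\Phi)_i\neq0$.

Let $w_1$ be an irreducible factor of $w$ vanishing at $(m,\alpha)$. Suppose first that $w_1$ is not proportional to $h-\alpha$. Then it depends on $M$ and is not divisible by $M$. So it has a root $M_n\neq0$ at $h=\alpha+n$ for all large $n$. This is case (a).

Suppose now that $w_1\propto h-\alpha$, and let $p$ be spacelike. With the notation (\ref{zeta}), put
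\[
\xi=\frac{z-\eta}{1-\zeta z}.
\]
The realization (\ref{hol}) gives $pJ=\frac12(q\partial_z+\beta\,dq/dz)$, where $q=(p^0+M)(z-\eta)(1-\zeta z)$. Hence the functions
\begin{equation}
(d\xi/dz)^{\beta}\,\xi^{h-\beta}
\label{space}
\end{equation}
are eigenfunctions of $pJ$ with eigenvalue $Mh$, and $z\to\xi$ represents a complex Lorentz transformation relating $p$ to $(M,{\bf 0})$. By covariance, $K(p)$ acts on the functions (\ref{space}) through the same matrix $K(M,h)$, with $h$ standing for the operator $\xi\partial_\xi$, and the same is true of $R(p)$. Since $|\zeta|=|\eta|=1$, these functions are holomorphic for $|z|<1$ and have only power singularities on the circle. The preceding argument, applied at fixed $M$ and at the point $h=\alpha$, gives case (b). This completes the proof.

For the Lagrangian (\ref{L}) one finds
\begin{equation}
K(M,h)=\begin{pmatrix}Mh-\alpha m&2M\\[2pt]
\dfrac{M(h^2-\alpha^2)}{\alpha(2\alpha+1)}&0\end{pmatrix},\qquad
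\det K=-\frac{2M^2(h^2-\alpha^2)}{\alpha(2\alpha+1)}.
\label{ours}
\end{equation}
It has no gauge symmetry and no tower (a). It does have the non-normalizable spacelike solutions (b), and these are removed by condition (\ref{bound}).

We can now prove minimality. {\it Among first order actions (\ref{gen}) with at most two irreducible fields, (\ref{L}) is the only one, up to a rescaling of the fields, which describes the particle without ghosts and without a tower (a).}

By the proof above, the rank of $K$ must drop on the whole line $h=\alpha$. The lowest member of a vector multiplet from $D^+_\beta$ to $D^+_{\beta'}$ is proportional to $\partial_z^{\beta'-\beta+1}$. Together with Hermiticity, this shows that the only vector operators available are $J_\mu$, $T_\mu$ and $T_\mu^\dagger$. If $T_\mu$ is absent, $K$ depends only on the product $Mh$, and its rank cannot drop on that whole line. So there are two fields, in $D^+_\beta$ and $D^+_{\beta+1}$, and
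\[
\det K=(a_1Mh+b_1)(a_2Mh+b_2)-\kappa M^2(h^2-\beta^2),\qquad\kappa\neq0 .
\]
This polynomial is not identically zero, and it vanishes on the line $h=\alpha$ only if
\[
b_1b_2=0,\qquad a_1b_2+a_2b_1=0,\qquad a_1a_2\alpha^2=\kappa(\alpha^2-\beta^2).
\]
If $b_1=b_2=0$, then $K$ is proportional to $M$ and there is no massive particle. Otherwise one diagonal entry of $K$ vanishes identically, and $\beta^2=\alpha^2$. As $2\alpha$ is not an integer, this means $\beta=\alpha$. The kinetic matrix at weight $\alpha$ is then $a_1\alpha M+b_1$, so that $a_1>0$, $b_1=-a_1\alpha m$ and $a_2=b_2=0$. This is the Lagrangian (\ref{L}).

The assumption of finitely many fields cannot be dropped from the no-go result. Rename $\chi$ in (\ref{L}) as $\chi^{(0)}$, introduce further copies $\chi^{(k)}$ which are square summable in $k$, and add the term
\[
m\sum_{k\geq0}(\chi^{(k)},\chi^{(k+1)})+{\rm c.c.}
\]
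Variation of $\chi^{(k)}$ with $k\geq1$ gives $\chi^{(k+1)}=-\chi^{(k-1)}$, so all the auxiliary fields vanish. The remaining equations are exactly the spinor set, with no condition on the behaviour in space-time.

\section{Quantum theory}

Multiply the action by $2m/\alpha$. By (\ref{Q}), the bounded solutions then form the one-particle Hilbert space $L^2(d\mu)$. The amplitudes in (\ref{sol}) become annihilation operators, with
\[
a(p)|0\rangle=0,\qquad
\langle0|a(p)a^\dagger(p')|0\rangle=(2\pi)^2\,2p^0\,\delta({\bf p}-{\bf p}').
\]
These relations fix the two-point function. We assume nothing about the exchange properties of the $a(p)$.

To speak of statistics we need a covariant field with both frequency parts. The field $\Psi$ cannot simply be added to its conjugate, which carries $D^-_\alpha$. But this becomes possible on the boundary of the disc $|z|<1$. On the functions $e^{i\alpha\theta}\Psi(x,e^{i\theta})$, $\theta\in{\mathbb R}$, the generators (\ref{hol}) act as
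\[
iJ_0=\partial_\theta,\qquad
iJ_1=\cos\theta\,\partial_\theta-\alpha\sin\theta,\qquad
iJ_2=\sin\theta\,\partial_\theta+\alpha\cos\theta .
\]
These operators are real. Hence the Hermitian field
\begin{equation}
\phi(x,\theta)=e^{i\alpha\theta}\Psi(x,e^{i\theta})+{\rm h.c.}
=\int d\mu(p)\,e^{ipx}U(p,\theta)\,a(p)+{\rm h.c.},
\label{phi}
\end{equation}
where
\[
U(p,\theta)=e^{i\alpha\theta}(1-|\zeta|^2)^\alpha(1-\zeta e^{i\theta})^{-2\alpha},
\]
transforms covariantly under the universal cover of the Lorentz group. The function $U$ is closely related to Mund's intertwiner \cite{mund03}. The angle $\theta$ labels the null direction $\ell^\mu(\theta)=(-1,\cos\theta,\sin\theta)$ together with a sheet of the covering. For two different directions, the integer $k$ defined by
\[
2\pi k<\theta-\theta'<2\pi(k+1)
\]
is their relative winding number. It is Lorentz invariant, since the group acts on $\theta$ by increasing maps which commute with the shift by $2\pi$.

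Let us compute $W(x,\theta;y,\theta')=\langle0|\phi(x,\theta)\phi(y,\theta')|0\rangle$. Put $\varphi=(\theta-\theta')/2$, $\sigma=(\theta+\theta')/2$, and
\[
e^\mu=\frac1{\sin\varphi}\,(-\cos\varphi,\ \cos\sigma,\ \sin\sigma).
\]
This is a unit spacelike vector orthogonal to $\ell(\theta)$ and $\ell(\theta')$. On the mass shell we have $\zeta/(1-|\zeta|^2)=-p_-/2m$ and $(1+|\zeta|^2)/(1-|\zeta|^2)=p^0/m$. Therefore
\begin{align*}
\frac{e^{-i\varphi}(1-\zeta e^{i\theta})(1-\bar\zeta e^{-i\theta'})}{1-|\zeta|^2}
&=\frac{p^0\cos\varphi+p_1\cos\sigma+p_2\sin\sigma}{m}-i\sin\varphi\\
&=-i\sin\varphi\,\Big(1+\frac{i\,pe}{m}\Big).
\end{align*}
The product $U(p,\theta)\overline{U(p,\theta')}$ is this expression raised to the power $-2\alpha$. The branch is fixed by continuity from ${\bf p}=0$, where the product equals $e^{2i\alpha\varphi}$. There $pe/m=\cot\varphi$ and $\arg(1+i\cot\varphi)=\pi(k+\frac12)-\varphi$. So, with the principal branch of the last factor,
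\[
U(p,\theta)\overline{U(p,\theta')}=e^{i\pi\alpha(2k+1)}\,|\sin\varphi|^{-2\alpha}\Big(1+\frac{i\,pe}{m}\Big)^{-2\alpha}.
\]
Writing the last factor as an Euler integral, we arrive at
\begin{equation}
W(x,\theta;y,\theta')=\frac{e^{i\pi\alpha(2k+1)}\,m^{2\alpha}}{\Gamma(2\alpha)\,|\sin\varphi|^{2\alpha}}
\int_0^\infty d\tau\,\tau^{2\alpha-1}e^{-m\tau}\,\Delta_+(x-y-\tau e),
\label{W}
\end{equation}
where $\Delta_+(x)=\int d\mu\,e^{ipx}$ is the two-point function of a scalar field.

So {\it the anyon two-point function is the scalar one averaged along a half-infinite spacelike string}, with a weight that decays over the Compton length. This gives a precise form to the string suggested in ref.~\cite{pl95}.

Under the exchange of $(x,\theta)$ and $(y,\theta')$ we have $e\to-e$ and $k\to-k-1$, and the argument of $\Delta_+$ changes sign. For spacelike $x$ the function $\Delta_+(x)=e^{-m\sqrt{x^2}}/(4\pi\sqrt{x^2})$ is even and positive. We conclude that {\it whenever $x-y-\tau e$ is spacelike for all $\tau\geq0$,}
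\begin{equation}
W(x,\theta;y,\theta')=e^{2\pi is(2k+1)}\,W(y,\theta';x,\theta)\neq0,\qquad s=\alpha .
\label{ss}
\end{equation}
Since both sides are nonzero, no other exchange phase is compatible with the action (\ref{L}). For $k=0$ the phase is $e^{2\pi is}$. For integer and half-integer $s$ the dependence on the winding number disappears, and (\ref{ss}) gives the Bose and Fermi signs.

\section{Concluding remarks}

The Lagrangian (\ref{L}) solves the problem posed in ref.~\cite{pl95} with one auxiliary field, on the class of bounded solutions. Boundedness is a condition at large times, and we do not claim that a finite norm at each instant is enough to single out the particle. By section 3, any ghost-free action with finitely many half-bounded fields also has solutions beyond those of the spinor set. For (\ref{L}) these include no further massive states and no exponentially growing plane waves.

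The spin-statistics relation (\ref{ss}) concerns the two-point function only. We have not constructed operators obeying braid relations in all multiparticle sectors. Such operators should not be expected from a free field, in view of Mund's no-go theorem for free anyon fields localized in spacelike cones \cite{mund98}. Whether an interacting extension of (\ref{L}) can supply them remains open.

\end{document}
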